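\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gm}{\textsc{Gerrymandering}}
\DeclareMathOperator{\tw}{tw}

\title{Manipulating Districts to Win Almost All Winnable Seats:\\ An Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In geographic gerrymandering, an agent opens $k$ out of $m$ possible ballot boxes, every voter goes to the nearest open box, and the agent wants a given party to win $\ell$ of the resulting districts. Eiben, Fomin, Panolan, and Simonov [AAAI 2020] determined the exact complexity of this problem in terms of $k$. They asked whether it can be approximated, and what happens with obstacles or with bounds on district sizes.

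We give the first approximation scheme. For any constant number of parties, any anonymous voting rule, and any planar graph metric (which includes the Euclidean plane), it wins $(1-\eps)\ell$ districts in time $N^{\Oh(\eps^{-1}\log \ell)}$, where $N$ is the input size. In polynomial time it wins $\ell^{1-\delta}$ districts, for any fixed $\delta>0$. It also respects size bounds in all but $\eps k$ districts. The same method solves the problem exactly in time $N^{\Oh(\sqrt{\ell})}$, however large $k$ is. In contrast, in $\mathbb R^3$ every constant-factor approximation is \textsf{NP}-hard. Our main tool is a structural theorem: from any planar Voronoi diagram with $\nu$ sites, one can remove an $\eps$-fraction of the sites so that the diagram of the others has treewidth $\Oh(\eps^{-1}\log\nu)$.
\end{abstract}

\section{Introduction}

Two centuries after a salamander-shaped district in Massachusetts gave gerrymandering its name, there is still no agreement on how to prevent it. One proposal is to stop drawing borders altogether: the authority only decides where the ballot boxes stand, and everyone votes at the nearest one. Lewenberg, Lev, and Rosenschein~\cite{LLR} showed that elections can be manipulated under this rule too, but that finding the best manipulation is \textsf{NP}-hard. Eiben, Fomin, Panolan, and Simonov~\cite{EFPS} sharpened this. For a constant number of parties, the best placement of $k$ boxes can be found in time $(m+n)^{\Oh(\sqrt k)}$, where $m$ is the number of possible locations and $n$ is the number of voters. The exponent is optimal under the Exponential Time Hypothesis (ETH).

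These lower bounds concern the very last seat. A manipulator who can win 99\% of the winnable seats is hardly restrained by them. This leads to the following question, which is a form of the first open problem of~\cite{EFPS}.

\begin{question}
Does the hardness of gerrymandering persist if the manipulator accepts almost the optimal number of districts?
\end{question}

The difficulty is that districts are not independent objects. A district may be shaped by arbitrarily many neighboring boxes, so it has no short description. Closing one box can change the result in all districts around it, and exactly $k$ boxes have to be open. To our knowledge, no nontrivial approximation guarantee was known.

\paragraph{Contribution}
We show that the problem has a quasi-polynomial time approximation scheme. Our algorithms work for the shortest-path metric of any edge-weighted planar graph. This covers the Euclidean plane, polygonal obstacles, and planar road networks with travel times. In Theorems~\ref{thm:approx}--\ref{thm:balanced}, the number of candidates is constant, the voting rule is anonymous and computable in polynomial time, and $N$ is the size of the input.

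\begin{restatable}{theorem}{thmapprox}\label{thm:approx}
There is a constant $c$ such that, for every integer $t\ge1$, the following can be done in time $N^{\Oh(t)}$. Given a yes-instance of \gm{} on a planar graph, find $k$ boxes with which the target candidate wins at least $\ell^{1-c/t}$ districts. In particular, one can win
\begin{itemize}
\item $(1-\eps)\ell$ districts in time $N^{\Oh(\eps^{-1}\log\ell)}$, for every $0<\eps<1$;
\item $\ell^{1-\delta}$ districts in polynomial time, for every fixed $\delta>0$.
\end{itemize}
\end{restatable}

Thus no approximation ratio $1+\eps$, with $\eps>0$ fixed, is \textsf{NP}-hard to achieve, unless all of \textsf{NP} can be solved in quasi-polynomial time. The question in~\cite{EFPS} asked for a constant factor in polynomial time. We obtain every constant factor in quasi-polynomial time, but the strictly polynomial version remains open.

The second open problem of~\cite{EFPS} asks whether brute force can be beaten when there are obstacles. It can, and the exponent need not depend on $k$ at all.

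\begin{restatable}{theorem}{thmexact}\label{thm:exact}
\gm{} on planar graphs can be solved in time $N^{\Oh(\sqrt\ell)}$.
\end{restatable}

Since $\ell\le k$, this strengthens the algorithm of~\cite{EFPS} even in the Euclidean plane. It is optimal under ETH, because the hard instances of~\cite{EFPS} have $\ell=k$.

The third open problem concerns district sizes. Given two integers as part of the input, call a district \emph{balanced} if its number of voters lies between them.

\begin{restatable}{theorem}{thmbalanced}\label{thm:balanced}
Suppose that, in an instance on a planar graph, some choice of $k$ boxes makes all districts balanced and lets the target candidate win $\ell$ of them. Such a choice can be found in time $N^{\Oh(\sqrt k)}$. Moreover, in time $N^{\Oh(\eps^{-1}\log k)}$ one can find $k$ boxes such that at most $\eps k$ districts are unbalanced and the target candidate wins at least $(1-\eps)\ell$ balanced districts.
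\end{restatable}

Finally, we show that the approximation scheme depends on the map being two-dimensional.

\begin{restatable}{theorem}{thmhard}\label{thm:hard}
If voters and boxes lie in $\mathbb R^3$, then it is \textup{\textsf{NP}}-hard to approximate the maximum number of won districts within any constant factor, already for plurality with two candidates.
\end{restatable}

The algorithms rest on two ideas. First, we analyze an optimal solution without closing any of its boxes. We only give up on \emph{proving} some of its wins. The relevant diagram is then an auxiliary one, with one site for each win that we do prove. Second, every diagram of this kind can be thinned to small treewidth by giving up few sites (Theorem~\ref{thm:thin}).

\paragraph{Related work}
The problem is due to Lewenberg et al.~\cite{LLR}, who also proposed a greedy heuristic. Banerjee, Chitnis, and Lahiri~\cite{BCL} designed an exact algorithm for a Euclidean variant with fairness conditions on the districts. Fitzsimmons and Lev~\cite{FL} studied the choice of polling places when voters have limited travel ranges. Dippel et al.~\cite{DDNRV} studied approximation in a different model, where districts are arbitrary connected parts of a planar graph.

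Separators in Voronoi diagrams were developed by Marx and Pilipczuk~\cite{MP}, and the algorithm of~\cite{EFPS} builds on them. The idea of separating a small sample of the optimum and discarding what conflicts with the separator goes back to Adamaszek, Har-Peled, and Wiese~\cite{AHW}; see also~\cite{MRR}. The closest earlier technique is that of Pilipczuk, van Leeuwen, and Wiese~\cite{PLW}, who used this idea to pack and cover explicitly listed objects in planar graphs. Our Lemma~\ref{lem:sep} follows their strategy. Their theorems do not apply to districts, for the reasons given above.

\section{Preliminaries}

We write $\tw$ for treewidth and $\log x$ for $\max(1,\log_2x)$. We use the following standard facts~\cite{book}. A planar graph with $r$ vertices has treewidth $\Oh(\sqrt r)$. In a tree decomposition, the bags that meet a connected subgraph form a subtree. For every vertex set $A$, some bag leaves at most $|A|/2$ vertices of $A$ in each component after its removal.

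\subsection{Voting and \gm}

The \emph{tally} of a set of voters lists how many of them hold each ranking of the candidates. A voting rule is \emph{anonymous} if the winner depends only on the tally. For a constant number of candidates there are $N^{\Oh(1)}$ tallies.

\begin{definition}[\gm{} on planar graphs]
The input consists of:
\begin{itemize}
\item a connected planar graph $G$ with positive rational edge lengths;
\item $n$ voters, each with a ranking of the candidates and a location in $V(G)$;
\item a set $B\subseteq V(G)$ of $m$ possible ballot boxes;
\item integers $1\le\ell\le k\le m$ and a target candidate $p$.
\end{itemize}
A \emph{plan} is a set $S\subseteq B$ of size $k$. Each voter belongs to the district of the nearest box of $S$. The task is to decide whether $p$ wins at least $\ell$ districts under some plan.
\end{definition}

As in~\cite{EFPS}, no voter is equidistant from two boxes.

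The Euclidean problem with rational coordinates is a special case. Draw all segments from voters to boxes and make every intersection a vertex. Distances from voters to boxes are preserved. Two different such distances are square roots of rationals with $\Oh(N)$ bits, so they differ by at least $2^{-\Oh(N)}$. Hence rounding the edge lengths to polynomially many bits changes no district. With polygonal obstacles, we instead draw all unobstructed segments between voters, boxes, and obstacle corners. In that case we assume that polynomially many bits suffice to compare a voter's distances to the boxes.

We normalize $G$ as follows. By adding vertices and very long edges, we make it a simple plane triangulation. We then scale the lengths to integer multiples of $2^{|E(G)|+1}$ and add $2^{i-1}$ to the length of the $i$-th edge. Districts do not change, and different paths now have different lengths. We write $d(x,y)$ for the distance, $P(x,y)$ for the unique shortest path, and $|xy|$ for the length of an edge $xy$.

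For a plan $S$, let $\phi_S(x)$ be the box of $S$ nearest to the vertex $x$, and let $d_S(x)=d(x,\phi_S(x))$. The \emph{cell} of $b\in S$ is $D_S(b)=\{x:\phi_S(x)=b\}$. If $x\in D_S(b)$, then $P(x,b)\subseteq D_S(b)$. So cells are connected.

\subsection{Voronoi diagrams}

We need diagrams whose sites are more complicated than points. Only two of their properties matter.

\begin{definition}[Voronoi system]
A \emph{Voronoi system} on $G$ consists of a set $W\subseteq V(G)$ of \emph{sites}, a linear order $\prec_x$ on $W$ for every vertex $x$, and a spanning tree $T_w$ of $G$ rooted at $w$ for every site $w$, such that:
\begin{enumerate}
\item[\textup{(V1)}] every site $w$ is first in $\prec_w$;
\item[\textup{(V2)}] if $w\prec_xu$ and $y$ is the parent of $x$ in $T_w$, then $w\prec_yu$.
\end{enumerate}
\end{definition}

The basic example orders the sites by their distance from $x$ and uses shortest-path trees.

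For nonempty $K\subseteq W$, the \emph{region} of $w\in K$ consists of the vertices $x$ at which $w$ is the first site of $K$ in $\prec_x$. By (V1) and (V2), it spans a subtree of $T_w$ containing $w$. These subtrees form a rooted spanning forest $F_K$. A path from a vertex to its root in $F_K$ is a \emph{spoke}. The \emph{diagram} $H_K$ is the simple planar graph on $K$ obtained by contracting the regions; $H_\emptyset$ is the empty graph. Regions only grow when sites are removed, so
\begin{equation}\label{eq:mono}
H_K[K']\subseteq H_{K'}\qquad\text{for all }K'\subseteq K.
\end{equation}

The next lemma extends the well-known argument that planar graphs of small radius have small treewidth (see~\cite{Eppstein}). It uses the fact that the treewidths of a connected plane multigraph and of its dual differ by at most one~\cite{BMT}.

\begin{lemma}\label{lem:spokes}
$G$ has a tree decomposition in which every bag is a union of $\Oh(\tw(H_K)+1)$ spokes of $F_K$.
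\end{lemma}

\begin{proof}
Let $J$ be the dual of $G$ with the edges dual to $F_K$ deleted. Then $J$ is the dual of the plane multigraph $G/F_K$, which is $H_K$ up to loops and parallel edges. So $\tw(J)=\Oh(\tw(H_K)+1)$. In an optimal tree decomposition of $J$, replace every face of $G$ by the spokes starting at its three corners. Every edge of $G$ lies on a face, so it is covered by a bag.

A vertex $y$ lies in a new bag exactly when the old bag contains a face with a corner in $F_y$, the subtree of $F_K$ rooted at $y$. Walking around $F_y$ visits all these faces in a closed walk of the dual. The only edge of $F_K$ that this walk can cross is the edge from $y$ to its parent, and it crosses that edge at most once. Hence these faces induce a connected subgraph of $J$, and the bags containing $y$ form a subtree.
\end{proof}

We also need small nets. For a family $\mathcal A$ of subsets of a finite set $U$, the \emph{traces} on $Y\subseteq U$ are the sets $A\cap Y$ with $A\in\mathcal A$.

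\begin{lemma}[\cite{AKP,CGKS,MDG}]\label{lem:net}
Suppose that $\mathcal A$ has at most $3|Y|$ two-element traces on every $Y\subseteq U$. Then for all positive rational weights $\mu$ on $U$ and all $r\ge1$, some set $R\subseteq U$ of size $\Oh(r)$ meets every $A\in\mathcal A$ with $\mu(A)>\mu(U)/r$.
\end{lemma}

This combines two known results. By~\cite[Theorem~6]{AKP}, the hypothesis implies that $\mathcal A$ has bounded VC-dimension and has $\Oh(j^{\Oh(1)}|Y|)$ traces of size at most $j$ on every nonempty $Y$. Families with these properties have $(1/r)$-nets of size $\Oh(r)$, by the shallow-cell complexity bound of~\cite{CGKS,MDG}. Weights are handled by replicating elements, which preserves both properties.

\section{Hardness}

We reduce from \textsc{Independent Set}. For every constant $\rho$ there is a constant $\Delta$ such that approximating it within factor $\rho$ is \textsf{NP}-hard on graphs of maximum degree $\Delta$~\cite{AFWZ}.

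\paragraph{Overview of the Proof.}
It is classical that in $\mathbb R^3$ every two Voronoi cells can be adjacent. We use one box for each vertex of the graph. For each edge, we put two equally large groups of opposing voters close together, on the two sides of the border between the corresponding cells. They cancel each other unless both boxes are open, in which case one of the two districts is lost.

\thmhard*

\begin{proof}
Let $\Gamma$ be a graph on $\{1,\dots,m\}$ with maximum degree $\Delta$. Compute a proper coloring $\chi$ with colors $0,\dots,\Delta$, and put $M_a=(m+1)(\Delta+1)^a$. The target candidate is red and the other is blue.

\smallskip\noindent\textbf{Ballot boxes.}
Let $b_i=\gamma(i)$, where $\gamma(u)=(u,u^2,u^3)$. For an edge $ij$, put $s=i+j$ and
\[
h(u)=(u-i)^2(u-j)^2\bigl((u+s)^2+1+2s^2-2ij\bigr).
\]
The coefficients of $u^6,u^5,u^4$ in $h$ are $1,0,1$, as they are in $\|\gamma(u)-z\|^2$ for every $z$. The three coordinates of $z$ control the coefficients of $u,u^2,u^3$. So for some rational point $z_{ij}$, the difference $\|\gamma(u)-z_{ij}\|^2-h(u)$ is constant. Since $h$ vanishes at $i$ and $j$ and is at least $1$ at all other integers, $z_{ij}$ is equidistant from $b_i$ and $b_j$ and farther from every other box.

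No four boxes are coplanar, so different pairs of boxes have different bisector planes. We can therefore move $z_{ij}$ slightly within the bisector of $b_i$ and $b_j$ so that it lies on no other bisector.

\smallskip\noindent\textbf{Voters.}
For every edge $ij$ with $\chi(i)<\chi(j)$, place $M_{\chi(j)}$ blue voters near $z_{ij}$ on the side of $b_i$, and $M_{\chi(j)}$ red voters near $z_{ij}$ on the side of $b_j$. Choose the two locations so close to $z_{ij}$ that no other bisector meets the segments joining them to $z_{ij}$. Also place a single red voter very close to each box, off all bisectors. Polynomially many bits suffice for all coordinates, and the number of voters is polynomial.

\smallskip\noindent\textbf{Correctness.}
Unless both $b_i$ and $b_j$ are open, the two groups of the edge $ij$ vote at the same box and cancel. So if the open boxes form an independent set, red wins every district, thanks to the single voters.

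Now suppose that $b_i$ and $b_j$ are open, $ij$ is an edge, and $\chi(i)<\chi(j)$. Then $b_i$ receives at least $M_{\chi(i)+1}=(\Delta+1)M_{\chi(i)}$ uncancelled blue votes. It receives at most $\Delta M_{\chi(i)}+m$ uncancelled red votes, which is fewer. So red loses at $b_i$, and the districts won by red always form an independent set. Running a $\rho$-approximation for every $k$ would therefore approximate \textsc{Independent Set} within factor $\rho$.
\end{proof}

\section{Algorithm}

The proof has three steps. Section~\ref{sec:thin} shows that every Voronoi system has a large subset of sites whose diagram has small treewidth. Section~\ref{sec:cert} turns the won districts of an optimal plan into a Voronoi system, and shows that a subset with a diagram of small treewidth gives a simple \emph{certificate} for the corresponding wins. Section~\ref{sec:dp} finds the best simple certificate by dynamic programming. The first two steps are purely existential, and only the third is executed.

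\subsection{Thinning a Voronoi diagram}\label{sec:thin}

\begin{theorem}\label{thm:thin}
There is a constant $c$ with the following property. Let $W$ be the set of sites of a Voronoi system, with positive rational weights $\mu$, and let $t\ge1$ be an integer. Then some nonempty $K\subseteq W$ satisfies
\[
\mu(K)\ge|W|^{-c/t}\,\mu(W)\qquad\text{and}\qquad\tw(H_K)=\Oh(t).
\]
\end{theorem}

Note that $H_K$ is not a subgraph of $H_W$. Removing a site makes its neighbors adjacent, so separators of $H_W$ are of no direct use. We need separators that remain valid after any later removals.

\begin{lemma}\label{lem:sep}
There is a constant $a\ge1$ with the following property. Let $t\ge2$, and let $U,Z\subseteq W$ be disjoint, with $U\ne\emptyset$ and $|Z|\le t^2$. Then $U\cup Z$ can be partitioned into a set $X$, a set $Q\subseteq U$, and some \emph{groups}, such that:
\begin{enumerate}
\item[\textup{(i)}] $|X|\le at$ and $\mu(Q)\le(a/t)\mu(U)$;
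\item[\textup{(ii)}] every group contains at most $|U|/2$ sites of $U$ and at most $|Z|/2$ sites of $Z$;
\item[\textup{(iii)}] if $X\subseteq K\subseteq(U\cup Z)\setminus Q$, then no edge of $H_K$ joins two different groups.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A$ consist of the initial segments of the orders $\prec_x$, restricted to $U$. A two-element trace on $Y\subseteq U$ is a pair $w,u$ of sites that are first and second in $Y$ at some vertex $x$. Walk from $x$ to $u$ in $T_u$. By (V2), $u$ stays ahead of all of $Y\setminus\{u,w\}$. So, in the diagram of $Y$, the walk leads from the region of $w$ to the region of $u$ and visits no other region. Hence $uw$ is an edge of the planar graph $H_Y$, and there are at most $3|Y|$ such traces.

Lemma~\ref{lem:net} with $r=t^2$ gives a nonempty set $R\subseteq U$ of size $\Oh(t^2)$ such that, for every vertex $x$,
\begin{equation}\label{eq:net}
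\mu\bigl(\{u\in U: u\text{ precedes all of }R\text{ in }\prec_x\}\bigr)\le\mu(U)/t^2 .
\end{equation}
The graph $H_{R\cup Z}$ has $\Oh(t^2)$ vertices, so it has treewidth $\Oh(t)$. Apply Lemma~\ref{lem:spokes} to $R\cup Z$. Choose one bag that halves $U$ and one that halves $Z$. Their union $L$ consists of $\Oh(t)$ spokes of $F_{R\cup Z}$. Let the $i$-th spoke lead from $x_i$ to the site $w_i$. Let $X$ be the set of all $w_i$, and let
\[
Q=\{u\in U: u\prec_{x_i}w_i\text{ for some }i\}.
\]
Since $w_i$ is the first site of $R\cup Z$ at $x_i$, the set $Q$ is disjoint from $X$, and~\eqref{eq:net} gives (i).

Every site $u\in(U\cup Z)\setminus(X\cup Q)$ satisfies $w_i\prec_{x_i}u$ for all $i$. By (V2), $w_i$ precedes $u$ along the whole $i$-th spoke. In particular $u\notin L$, by (V1). Group these sites according to the component of $G-L$ that contains them. This gives (ii).

If $K\supseteq X$, then the region of such a site $u$ in the diagram of $K$ avoids $L$. Being connected, it lies in the component of $G-L$ containing $u$. This gives (iii).
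\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
We take $c=4a$. If $t<2a$ or $|W|=1$, the heaviest site alone suffices. So assume $t\ge2a$ and $|W|\ge2$.

\begin{claim}\label{clm:rec}
Let $U,Z\subseteq W$ be disjoint, with $|U|<2^j$ and $|Z|\le2at$. Then some $K\subseteq U$ has $\mu(K)\ge(1-a/t)^j\mu(U)$, and $H_{K\cup Z}$ has a tree decomposition with bags of size at most $3at$, one of which contains $Z$.
\end{claim}

\begin{proof}
We use induction on $j$. If $U=\emptyset$, the single bag $Z$ works. Otherwise apply Lemma~\ref{lem:sep}, which is possible since $2at\le t^2$. For each group $\Gamma_i$, put $U_i=\Gamma_i\cap U$ and $Z_i=(\Gamma_i\cap Z)\cup X$. Then $|U_i|<2^{j-1}$ and $|Z_i|\le2at$, so induction gives sets $K_i\subseteq U_i$. Let $K=(X\cap U)\cup\bigcup_iK_i$. Then
\[
\mu(K)\ge(1-a/t)^{j-1}\mu(U\setminus Q)\ge(1-a/t)^j\mu(U).
\]
Create a new bag $Z\cup X$ and join it, for each $i$, to a bag containing $Z_i$ in the decomposition of $H_{K_i\cup Z_i}$. By (iii), every edge of $H_{K\cup Z}$ lies inside $X$ or inside some $K_i\cup Z_i$. In the second case it is an edge of $H_{K_i\cup Z_i}$, by~\eqref{eq:mono}. So all edges are covered. A site of the $i$-th decomposition that also occurs elsewhere belongs to $Z_i$. Hence the bags containing any given site form a subtree.
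\end{proof}

Apply the claim with $U=W$, $Z=\emptyset$, and $j=\lfloor\log_2|W|\rfloor+1\le2\log_2|W|$. Since $1-x\ge4^{-x}$ for $0\le x\le1/2$, we get $(1-a/t)^j\ge|W|^{-4a/t}$.
\end{proof}

\subsection{Certificates}\label{sec:cert}

A certificate determines some cells of a plan exactly and leaves the rest of the plan open. It consists of a lower bound on the distance to the nearest open box, together with the identity of that box at some of the vertices.

\begin{definition}[Certificate]
A \emph{certificate} labels every vertex $x$ with a rational number $f(x)$ and an \emph{owner} $o(x)\in B\cup\{\bot\}$, such that:
\begin{enumerate}
\item[\textup{(C1)}] $|f(x)-f(y)|\le|xy|$ for every edge $xy$;
\item[\textup{(C2)}] if $o(x)=b\in B$, then $f(x)=d(x,b)$;
\item[\textup{(C3)}] if $o(x)=b\in B$ and $xy$ is the first edge of $P(x,b)$, then $o(y)=b$.
\end{enumerate}
A vertex with owner $\bot$ is \emph{unowned}. A box $b$ is \emph{required} if $o(b)=b$, and \emph{allowed} if $f(b)\le0$. It is \emph{sealed} if it is required and no vertex it owns has an unowned neighbor. A plan \emph{fits} the certificate if it contains all required boxes and only allowed ones.
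\end{definition}

By (C3), a box that owns any vertex is required, and the set it owns is connected. By (C2), required boxes are allowed. So a fitting plan exists exactly when there are at most $k$ required boxes and at least $k$ allowed boxes.

\begin{lemma}\label{lem:sound}
If a plan $S$ fits a certificate, then $D_S(b)=o^{-1}(b)$ for every sealed box $b$.
\end{lemma}

\begin{proof}
Let $x$ be any vertex with an owner $b'\in B$. Then $b'\in S$. For every $q\in S$, condition (C1) gives $d(x,q)\ge f(x)-f(q)\ge d(x,b')$. Hence $\phi_S(x)=b'$. In particular, $o^{-1}(b)\subseteq D_S(b)$.

If this inclusion were strict, the connected set $D_S(b)$ would contain a vertex $y\notin o^{-1}(b)$ adjacent to $o^{-1}(b)$. As $b$ is sealed, $y$ has an owner. That owner is $\phi_S(y)=b$, a contradiction.
\end{proof}

Next we define the certificates that the algorithm searches for. Any vertices $x,v,v'$ and boxes $q,w$ specify a \emph{labeled spoke} on the vertex set $P(x,v)\cup P(v',w)$, as follows.
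\begin{itemize}
\item A vertex $y\in P(x,v)$ gets $f(y)=d(v,q)-d(v,y)$. Its owner is $q$ if $y\in P(v,q)$, and $\bot$ otherwise.
\item A vertex $y\in P(v',w)$ gets $f(y)=d(y,w)$ and owner $w$.
\end{itemize}
An \emph{$s$-fence} is a union of at most $s$ labeled spokes in which no vertex gets two different labels. There are $N^{\Oh(s)}$ such fences, and at most $2s$ boxes appear as owners on each. A certificate has \emph{width at most $s$} if $G$ has a tree decomposition in which every bag, together with its labels, is an $s$-fence.

\begin{lemma}\label{lem:complete}
Let $S$ be a plan and let $W\subseteq S$. There is a Voronoi system with sites $W$ such that, for every nonempty $K\subseteq W$, the plan $S$ fits a certificate of width $\Oh(\tw(H_K)+1)$ in which all boxes of $K$ are sealed.
\end{lemma}

\begin{proof}
For $w\in W$, let $A_w$ consist of $D_S(w)$ and all its neighbors. The cell of $w$ depends on the open balls of radius $d_S(v)$ around the vertices $v\in A_w$ containing no open box. At a vertex $x$, we rank the sites by how far their balls reach beyond $x$.

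\smallskip\noindent\textbf{The Voronoi system.}
For vertices $x$ and $v$, define the key
\[
\kappa_x(v)=\bigl(d(x,v)-d_S(v),\ d(x,v)\bigr).
\]
Keys are compared lexicographically. At a fixed $x$, different vertices have different keys. We use two facts.
\begin{enumerate}
\item[(K1)] The least key at $x$ is $\kappa_x(x)$. This holds because $d_S(v)\le d(x,v)+d_S(x)$.
\item[(K2)] If $xy$ is the first edge of $P(x,v)$ and $\kappa_x(v)<\kappa_x(v')$, then $\kappa_y(v)<\kappa_y(v')$. Indeed, moving from $x$ to $y$ lowers both coordinates of the key of $v$ by $|xy|$. It lowers both coordinates of the key of $v'$ by a common amount that is at most $|xy|$.
\end{enumerate}
The \emph{peak} $\pi_w(x)$ is the vertex of $A_w$ with the least key at $x$. The order $\prec_x$ sorts the sites by the keys of their peaks. Among sites with the same peak $v$, the site $\phi_S(v)$ comes first if it is present, and the others follow in a fixed order. By (K1), $\pi_w(x)=x$ for $x\in A_w$, and $w$ is first at every vertex of $D_S(w)$. This proves (V1).

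The parent of $x\ne w$ in $T_w$ is
\begin{itemize}
\item the next vertex of $P(x,\pi_w(x))$, if $x\notin A_w$;
\item a fixed neighbor in $D_S(w)$, if $x\in A_w\setminus D_S(w)$;
\item the next vertex of $P(x,w)$, if $x\in D_S(w)$.
\end{itemize}
In the first case, the parent has the same peak as $x$, by (K2). So following parents leads to the peak, then into $D_S(w)$, and then to $w$. Thus $T_w$ is a tree.

To check (V2), let $w\prec_xu$ and let $y$ be the parent of $x$ in $T_w$. If $x\in A_w$, then $y\in D_S(w)$ and $w$ is first at $y$. Otherwise, $v=\pi_w(x)$ has the least key in $A_w\cup A_u$ at $x$. By (K2), the same is true at $y$. If $v\notin A_u$, this gives $w\prec_yu$. If $v\in A_u$, then both sites have peak $v$ at both vertices, and the tie is broken in the same way.

\smallskip\noindent\textbf{The certificate.}
Given $K$, define
\[
f(x)=\max_{w\in K,\ v\in A_w}\bigl(d_S(v)-d(x,v)\bigr),\qquad
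o(x)=\begin{cases}\phi_S(x)&\text{if }f(x)=d_S(x),\\ \bot&\text{otherwise.}\end{cases}
\]
Conditions (C1) and (C2) are immediate, and $f\le d_S$. For (C3), let $o(x)=b$ and let $xy$ be the first edge of $P(x,b)$. Then $\phi_S(y)=b$ and $f(y)\ge f(x)-|xy|=d_S(y)$, so $o(y)=b$.

All owners belong to $S$, and $f\le0$ on $S$. So $S$ fits the certificate. For $w\in K$ we have $f=d_S$ on $A_w$, so $w$ is sealed.

\smallskip\noindent\textbf{The width.}
By Lemma~\ref{lem:spokes}, it suffices to show that every spoke of $F_K$, with its labels, is a labeled spoke. Consider the spoke from $x$ to $w$. Let $v=\pi_w(x)$ and $q=\phi_S(v)$. Let $v'=v$ if $v\in D_S(w)$, and otherwise let $v'$ be the parent of $v$ in $T_w$. The spoke has vertex set $P(x,v)\cup P(v',w)$. The second path lies in $D_S(w)$, so its labels are as required.

At every $y\in P(x,v)$, the site $w$ is first in $K$ and has peak $v$. Hence $f(y)=d(v,q)-d(v,y)$. If $y\in P(v,q)$, then $\phi_S(y)=q$ and $f(y)=d_S(y)$, so $o(y)=q$. Conversely, suppose that $y$ is owned. Then
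\[
d(v,\phi_S(y))\le d(v,y)+d_S(y)=d(v,y)+f(y)=d(v,q).
\]
This forces $\phi_S(y)=q$ and $y\in P(v,q)$. So these labels are as required too.
\end{proof}

\subsection{Finding a certificate}\label{sec:dp}

A \emph{criterion} is a property of tallies that can be tested in polynomial time, such as ``$p$ wins'' or ``the district is balanced''. Fix one or two criteria. The \emph{score} of a certificate for a criterion is the number of sealed boxes $b$ such that the tally of the voters in $o^{-1}(b)$ satisfies it. The \emph{outcome} of a certificate consists of its scores and its numbers of required and allowed boxes.

\begin{lemma}\label{lem:dp}
In time $N^{\Oh(s)}$ one can compute a list of certificates that contains, for every certificate of width at most $s$, one with the same outcome.
\end{lemma}

\begin{proof}
We use dynamic programming over separators and components, in the manner of~\cite{ACP}. A \emph{state} $(X,\Omega)$ consists of an $s$-fence $X$, possibly empty, and a component $\Omega$ of $G-X$. Let $\partial\Omega\subseteq X$ be the set of vertices outside $\Omega$ with a neighbor in $\Omega$. Conditions (C1)--(C3) each concern one vertex or one edge. A labeling of $\Omega$ is \emph{valid} if, together with the labels of $X$, it satisfies them at all vertices of $\Omega$ and on all edges with an end in $\Omega$.

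The \emph{$\Omega$-account} of a box $b$ has two parts. The first is the tally of the voters at the vertices of $\Omega$ owned by $b$. The second is the number of \emph{leaks}: edges with an end in $\Omega$ that join a vertex owned by $b$ to an unowned vertex. The \emph{record} of a labeling of $\Omega$ lists:
\begin{itemize}
\item the $\Omega$-accounts of the at most $2s$ boxes that own a vertex of $\partial\Omega$;
\item the numbers of required and of allowed boxes in $\Omega$;
\item for each criterion, the number of boxes that own a vertex of $\Omega$ but none of $\partial\Omega$, and whose account has no leak and has a tally satisfying the criterion.
\end{itemize}
There are $N^{\Oh(s)}$ possible records. For the state $(\emptyset,V(G))$, valid labelings are certificates and records are outcomes.

\smallskip\noindent\textbf{The recursive step.}
For each state we compute a table of records, and store one valid labeling with each record. States are processed in order of increasing $|\Omega|$.

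For $(X,\Omega)$, try every $s$-fence $X'$ that meets $\Omega$, contains $\partial\Omega$, and agrees with the labels of $X$ on $\partial\Omega$. Put $\Omega_0=X'\cap\Omega$. Discard $X'$ if a condition fails at a vertex of $\Omega_0$ or on an edge between $\Omega_0$ and $\Omega_0\cup\partial\Omega$. The components $\Omega_1,\dots,\Omega_r$ of $G[\Omega\setminus\Omega_0]$ are components of $G-X'$. So the tables of the states $(X',\Omega_j)$ are already known.

Choose one entry from each of these tables. Combine the stored labelings with the labels of $X'$ on $\Omega_0$. Compute a record as follows. Add the chosen records, accounts box by box and counters entry by entry. Add the contributions of the vertices and edges that we have just checked. Finally, for each box that owns a vertex of $\Omega_0$ but none of $\partial\Omega$, test its account, update the counters, and drop the account.

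We do not enumerate all choices of entries at once. We add the tables one at a time and keep one labeling for each partial sum.

\smallskip\noindent\textbf{The correctness.}
Every stored labeling is valid, since each relevant vertex and edge is checked either in this step or in one of the states $(X',\Omega_j)$.

\begin{claim}\label{clm:record}
If a labeling of $\Omega\cup\partial\Omega$ is the restriction of a certificate and agrees with $X'$ on $\Omega_0\cup\partial\Omega$, then the rule above computes its record from its records on $\Omega_1,\dots,\Omega_r$.
\end{claim}

\begin{proof}
The vertices of $\Omega$ and the edges with an end in $\Omega$ are partitioned among the current step and the sets $\Omega_j$. So accounts add up, and so do the numbers of required and allowed boxes. Recall that in a certificate every box owns a connected set.

Suppose that $b$ owns a vertex of $\Omega_0\cup\partial\Omega$. For each $j$, either $b$ owns a vertex of $\partial\Omega_j$ and its $\Omega_j$-account is listed, or $b$ owns nothing in $\Omega_j\cup\partial\Omega_j$ and that account is zero. In neither case is $b$ included in the criterion counters of $\Omega_j$. So the rule obtains its $\Omega$-account and treats it correctly.

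Any other box that owns a vertex of $\Omega$ owns only vertices of a single $\Omega_j$. Its $\Omega$-account equals its $\Omega_j$-account, and it is counted there if it qualifies.
\end{proof}

The labelings stored for $(\emptyset,V(G))$ are certificates. Applying Claim~\ref{clm:record} inductively to the pieces from which each was built shows that its stored record is its outcome.

Conversely, fix a certificate of width at most $s$ and a tree decomposition that shows this. Let $X$ be a bag or the empty set, and let $\Omega$ be a component of $G-X$. We show by induction on $|\Omega|$ that the record of the certificate on $\Omega$ appears in the table of $(X,\Omega)$.

The bags meeting $\Omega$ form a subtree. Let $X'$ be the bag of this subtree closest to $X$, or any of its bags if $X=\emptyset$. Every vertex of $\partial\Omega$ lies in $X$ and in some bag of the subtree, so it lies in $X'$. Thus the algorithm tries $X'$ and does not discard it. The records on $\Omega_1,\dots,\Omega_r$ are present by induction, and Claim~\ref{clm:record} completes the step.

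\smallskip\noindent\textbf{Running time analysis.}
There are $N^{\Oh(s)}$ states and $N^{\Oh(s)}$ choices of $X'$. A partial sum consists of at most $2s$ accounts and a constant number of counters, so there are $N^{\Oh(s)}$ partial sums. The total time is $N^{\Oh(s)}$.
\end{proof}

\subsection{Proofs of the main theorems}

In each proof we run Lemma~\ref{lem:dp}, keep the certificates with at most $k$ required and at least $k$ allowed boxes, and select one by its scores. We then add allowed boxes to the required ones until there are exactly $k$. By Lemma~\ref{lem:sound}, the number of districts of this plan that satisfy a criterion is at least the corresponding score. It remains to show that a good certificate of small width exists.

\thmapprox*

\begin{proof}
Use the criterion ``$p$ wins''. Let $S$ be a plan and let $W\subseteq S$ be a set of $\ell$ boxes at which $p$ wins. Apply Theorem~\ref{thm:thin}, with unit weights, to the Voronoi system of Lemma~\ref{lem:complete}. We get $K\subseteq W$ with $|K|\ge\ell^{1-c/t}$ and $\tw(H_K)=\Oh(t)$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, $S$ fits a certificate of width $\Oh(t)$ with score at least $|K|$. So the algorithm finds a plan with at least $|K|$ wins in time $N^{\Oh(t)}$.

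Since $\ell^{-c/t}\ge1-(c\ln\ell)/t$, the two special cases follow by taking $t=\lceil c\,\eps^{-1}\log\ell\rceil$ and $t=\lceil c/\delta\rceil$.
\end{proof}

\thmexact*

\begin{proof}
Argue as above with $K=W$. The planar graph $H_W$ has $\ell$ vertices, so its treewidth is $\Oh(\sqrt\ell)$. Hence the instance is a yes-instance if and only if the algorithm, run with width $\Oh(\sqrt\ell)$, keeps a certificate with score at least $\ell$.
\end{proof}

\thmbalanced*

\begin{proof}
Use the criteria ``balanced'' and ``balanced and won by $p$''. Let $S$ be the promised plan, and apply Lemma~\ref{lem:complete} with $W=S$. Taking $K=S$ gives a certificate of width $\Oh(\sqrt k)$ with scores $k$ and at least $\ell$. This proves the first statement.

For the second, fix $\ell$ boxes of $S$ at which $p$ wins. Give them weight $1/k+1/\ell$, and give the other boxes of $S$ weight $1/k$. The total weight is $2$. Theorem~\ref{thm:thin} with $t=\lceil2c\,\eps^{-1}\log k\rceil$ removes weight at most $\eps$. So it removes at most $\eps k$ boxes in total, and at most $\eps\ell$ of the fixed ones. The resulting certificate has width $\Oh(t)$ and scores at least $(1-\eps)k$ and $(1-\eps)\ell$.
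\end{proof}

\section{Concluding Remarks}

We have shown that on planar maps, with or without obstacles, a manipulator can come arbitrarily close to the optimal number of seats in quasi-polynomial time. The proofs use nothing about winning except that it is a property of a district's tally. They therefore apply equally to other goals, such as maximizing the number of competitive districts.

The main remaining question is whether a constant factor, or even a factor $1-\eps$, can be reached in polynomial time. Time $h(\eps)\cdot N^{\Oh(1)}$ is impossible for every computable $h$ unless $\textsf{FPT}=\textsf{W}[1]$, because $\eps<1/\ell$ solves the hard instances of~\cite{EFPS} exactly.

A better thinning theorem will not settle this question, since the exponent in Theorem~\ref{thm:thin} is optimal up to a factor $\Oh(\log t)$. To see this, start with a single vertex and repeat the following $j$ times. Arrange copies of the current graph in a $(2t+2)\times(2t+2)$ array, and join neighboring copies, in a planar way, by one edge that is longer than the total length of a copy. Let all $\nu=(2t+2)^{2j}$ vertices be sites, ordered by distance. A copy that contains a site of $K$ is covered by the regions of its own sites. If at most $t$ copies in some array missed $K$, then $t+2$ full rows and $t+2$ full columns would give a $(t+2)\times(t+2)$ grid minor of $H_K$. So $\tw(H_K)\le t$ forces
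\[
|K|\le\Bigl(1-\frac1{4t+4}\Bigr)^{j}\nu=\nu^{\,1-\Omega(1/(t\log t))}.
\]

It would also be interesting to know whether the $\eps k$ exceptional districts in Theorem~\ref{thm:balanced} can be avoided by relaxing the size bounds slightly.

\end{document}
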